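\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{notation}[defn]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Twistor products and integrable Schr\"odinger flows\\ into arbitrary almost Hermitian manifolds}
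\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all almost Hermitian manifolds for which the one-dimensional Schr\"odinger flow is integrable in the sense of higher symmetries, with no assumption on the dimension or on the intrinsic torsion. We construct an infinite family of complex non-K\"ahler targets with an integrable flow, which we call twistor products. They are attached to holomorphic totally geodesic maps from Hermitian symmetric spaces to $O(2m)/U(m)$. We then prove that a single nondegenerate symmetry of order $n\geq3$, $n\neq5$, forces the target to be locally the product of a twistor product and round six-spheres. In particular its metric is locally symmetric.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Schr\"odinger flow of curves in an almost Hermitian manifold $(M,g,J)$ is the equation
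\begin{equation}\label{eq:flow}
u_t=J\,\nabla_xu_x,
\end{equation}
where $\nabla$ is the Levi-Civita connection. For $M=S^2$ it is the Heisenberg ferromagnet, which is integrable \cite{Tak}. Integrability persists for Hermitian symmetric spaces \cite{FK,TU}, and a higher conservation law yields global existence for these targets \cite{Koi,PWW}, see also the survey \cite{Ding}. The flow has been studied outside the K\"ahler setting too. Chihara proved short time existence for every compact almost Hermitian target \cite{Chi}, and Ding and Zhong related the flow into $S^6$ to a system of nonlinear Schr\"odinger type \cite{DZ}. On the side of classification, there are extensive lists of integrable systems with two components \cite{MSY,MNW}, and Svinolupov showed that integrable cubic Schr\"odinger systems with any number of components correspond to Jordan pairs \cite{Svi}.

In this paper we decide for which almost Hermitian manifolds the flow \eqref{eq:flow} is integrable. We impose no condition on $\nabla J$, so all sixteen classes of Gray and Hervella \cite{GH} are covered. In this generality the flow need not be Hamiltonian, and the algebraic structure behind its nonlinear terms need not be semisimple nor preserve the metric. This is the main difficulty, and it is also the source of new examples. The simplest one is
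\begin{equation}\label{eq:example}
s_t=s\times s_{xx},\qquad \mathbf w_t=s\,\mathbf w_{xx},
\end{equation}
where $s$ is a unit imaginary quaternion and $\mathbf w$ is a quaternion. This is the flow into the twistor space of $\R^4$. It belongs to an infinite family of complex targets, the twistor products, and we construct a commuting hierarchy for each of them. Hermitian symmetric spaces are the K\"ahler members of the family. Our main result, Theorem~\ref{thm:main}, states that every integrable target is locally a twistor product, up to factors equal to round six-spheres.

The proof starts from the principle of Zakharov and Schulman \cite{ZS} that integrability forces resonant interactions of small waves to vanish. We compute these interactions in a parallel frame, as in \cite{Has,CSU}. Their poles give differential equations on the torsion and the curvature, and also a classical analogue of the bootstrap equations of factorized scattering \cite{Zam}. We solve the resulting system using the positivity of the metric.

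\subsection{Plan of the paper}

Section~\ref{sec:setting} introduces symmetries and resonance amplitudes. The hierarchies are constructed in Section~\ref{sec:hier}. The classification is stated in Section~\ref{sec:main}, and some consequences are drawn in Section~\ref{sec:app}. Its proof occupies the last two sections: we derive the structure equations of an integrable target in Section~\ref{sec:structure} and solve them in Section~\ref{sec:proof}.

\section{Symmetries and resonances of the Schr\"odinger flow}\label{sec:setting}

\subsection{Almost Hermitian manifolds}

\begin{notation}
We write $\ip{\cdot}{\cdot}$ for the complex bilinear extension of $g$. We put $K=-iJ$ and denote by $T^\pm$ its $\pm1$-eigenbundles. Unless otherwise stated, $v,w,y,z$ lie in $T^+$ and $b,d$ lie in $T^-$. Orthogonality and adjoints in $T^+$ refer to the Hermitian product $\ip{y}{\bar z}$. Finally $\zeta=e^{2\pi i/3}$.
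\end{notation}

The endomorphism $\eta_X=\frac12J\nabla_XJ$ is skew and exchanges $T^+$ and $T^-$. The connection $D=\nabla-\eta$ preserves $g$ and $J$. Its torsion is $\Tor(X,Y)=\eta_YX-\eta_XY$, and we denote its curvature by $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. The Bianchi identities \cite[Theorem III.5.3]{KN} are
\[
\mathfrak S\,R(X,Y)Z=\mathfrak S\big(\Tor(\Tor(X,Y),Z)+(D_X\Tor)(Y,Z)\big),\qquad
\mathfrak S\big((D_XR)(Y,Z)+R(\Tor(X,Y),Z)\big)=0,
\]
where $\mathfrak S$ is the cyclic sum.

The tensor $\eta$ has two parts. The first, denoted by $\nu$, is its restriction to pairs of vectors of the same type. It vanishes exactly when $J$ is integrable. For $X,Y$ of the same type, and for $y,z\in T^+$, we put
\[
X*Y=\eta_XY-\eta_YX,\qquad \theta(y,z)=\eta_yz+\zeta\,\eta_zy .
\]
The tensor $\theta$ determines $\nu$, since $(1-\zeta^2)\eta_yz=\theta(y,z)-\zeta\theta(z,y)$. The second part of $\eta$ is equivalent to the skew bracket on $T^+$ defined by
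\[
\ip{\{y,z\}}{b}=\ip{\eta_by}{z}.
\]
The adjoint of $\{w,\cdot\}$ is the map $y\mapsto\eta_y\bar w$.

\subsection{Differential polynomials and symmetries}

In local coordinates put $u_l=\partial_x^lu$. A \emph{differential polynomial} is a polynomial in $u_1,u_2,\dots$ whose coefficients are smooth functions of $u$. Each $u_l$ has \emph{degree} $1$ and \emph{weight} $l$. We write $P_*$ for the linearization of $P$. Multiplying \eqref{eq:flow} by a constant does not affect its symmetries, so we work with
\[
V=K\nabla_xu_x .
\]

\begin{defn}
A \emph{symmetry of order $n\geq1$} is a smooth function $S(u,u_1,\dots,u_n)$ with values in $T_uM$ such that $V_*[S]=S_*[V]$. Its \emph{leading coefficient} is the endomorphism $A=\partial S/\partial u_n$ evaluated at $u_1=\dots=u_n=0$. The symmetry is \emph{nondegenerate} if $A$ is invertible, and \emph{homogeneous} if it is a differential polynomial of weight $n$.
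\end{defn}

Since $V$ has weight $2$, the weight $n$ part of the Taylor series of $S$ is a homogeneous symmetry with the same leading coefficient. We therefore only consider homogeneous symmetries, $S=Au_n+(\text{degree}\geq2)$. The degree one part of $V_*[S]=S_*[V]$ shows that $A$ commutes with $J$.

Such a symmetry is determined by its leading coefficient. We need a relative version of this fact, proved by the usual symbolic method \cite{SW}.

\begin{lem}\label{lem:rigid}
Let $f:M\to M'$ be a totally geodesic map with $df\circ J=J'\circ df$. Let $S,S'$ be homogeneous symmetries of order $n$ on $M,M'$ such that $df\circ A=A'\circ df$. Then $df(S(u))=S'(f\circ u)$. In particular, $A=0$ implies $S=0$.
\end{lem}

\begin{proof}
The map $f$ intertwines the two flows, so the difference $Y$ of the two sides satisfies $\partial_tY=V'_*[Y]$. Suppose $Y\neq0$ and let $Y_m$ be its part of lowest degree. Then $m\geq2$. After freezing the coefficients at a point, we have $\partial_tY_m=K'\partial_x^2Y_m$ along $u_t=Ku_{xx}$. Substitute $u=\sum_{j=1}^m v_je^{k_jx+\ve_jk_j^2t}$ with $v_j\in T^{\ve_j}$ and take the multilinear part. Each component of the polynomial symbol of $Y_m$ is annihilated by one of the nonzero polynomials $\sum\ve_jk_j^2\pm(\sum k_j)^2$. Hence $Y_m=0$, a contradiction.
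\end{proof}

\subsection{Resonance amplitudes}

Fix $p\in M$, an integer $m\geq2$, signs $\ve_1,\dots,\ve_m,\ve$ and complex numbers $k_1,\dots,k_m$. For $I\subset\{1,\dots,m\}$ put $k_I=\sum_{j\in I}k_j$ and $\omega_I=\sum_{j\in I}\ve_jk_j^2$. We omit the index when $I=\{1,\dots,m\}$. A \emph{resonance of type} $(\ve_1\dots\ve_m;\ve)$ is a point of the quadric $\omega=\ve k^2$. It is \emph{generic} if $k_I\neq0$ for $I\neq\emptyset$, and $\omega_I\neq\pm k_I^2$ for $2\leq|I|<m$.

Consider the algebra $\Lambda=\C[e_1,\dots,e_m]/(e_1^2,\dots,e_m^2)$, with the commuting derivations $\partial_xe_j=k_je_j$ and $\partial_te_j=\ve_jk_j^2e_j$. Put $e_I=\prod_{j\in I}e_j$. Smooth functions can be evaluated, by Taylor expansion, on a formal map
\[
u=p+\sum_{I\neq\emptyset}u^Ie_I ,
\]
and the usual tensor calculus along maps of two variables applies to $u$.

Choose a generic resonance and vectors $v_j\in T_p^{\ve_j}$, and set $u^{\{j\}}=v_j/k_j$. The coefficient of $e_I$ in $V(u)-\partial_tu$ is $(k_I^2K-\omega_I)u^I$ plus terms involving smaller subsets. We can thus choose the $u^I$ recursively so that
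\[
V(u)-\partial_tu=k^{-1}\mathcal A(v_1,\dots,v_m)\,e_1\cdots e_m,\qquad \mathcal A(v_1,\dots,v_m)\in T_p^{\ve}.
\]
The $T^\ve$-component of the last coefficient of $u$ plays no role, and we take it to be zero. The multilinear map $\mathcal A$ is the \emph{amplitude}. It is a rational function of the $k_j$.

\begin{lem}\label{lem:amp}
If $S$ is a homogeneous symmetry of order $n$, possibly complex valued, then
\[
k^nA\,\mathcal A(v_1,\dots,v_m)=\sum_{j=1}^mk_j^n\,\mathcal A(v_1,\dots,Av_j,\dots,v_m).
\]
\end{lem}

\begin{proof}
Let $\mathcal L=V_*-\partial_t$ be the linearized operator at $u$. We have
\[
\mathcal L\,S(u)=S_*[V(u)-\partial_tu]=k^{n-1}A\,\mathcal A\,e_1\cdots e_m .
\]
Let $\delta u$ be the variation of $u$ induced by $\delta v_j=k_j^nAv_j$. Then $\mathcal L\,\delta u=k^{-1}\delta\mathcal A\,e_1\cdots e_m$. The difference $Y=S(u)-\delta u$ has no coefficient with $|I|\leq1$, and $\mathcal LY$ is a multiple of $e_1\cdots e_m$. By genericity and induction on $|I|$, so is $Y$. Hence $\mathcal LY=(k^2K-\omega)Y$ has no component in $T^\ve$, which is the claim.
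\end{proof}

\begin{prop}\label{prop:vanish}
Suppose that there is a nondegenerate symmetry of order $n\geq3$, $n\neq5$. Then all amplitudes with $m\in\{3,4\}$ and $\ve_1+\dots+\ve_m\neq\ve$ vanish.
\end{prop}

\begin{proof}
Put $k_{m+1}=-k$ and $\ve_{m+1}=-\ve$. The resonances are given by $\sum_{j=1}^{m+1} k_j=\sum_{j=1}^{m+1}\ve_jk_j^2=0$. Since $\sum_{j=1}^{m+1}\ve_j\neq0$, this is a quadric of rank $m$. It is therefore irreducible, and generic resonances are dense in it. Lemma~\ref{lem:amp} says that $\mathcal A$ is killed by a linear operator whose eigenvalues have the form $f=\sum_{j=1}^{m+1}\beta_jk_j^n$, with all $\beta_j\neq0$. It suffices to show that such an $f$ cannot vanish on the quadric. Suppose that it does.

If $m=4$, we may assume $\ve_1=\ve_2=\ve_3$. Every generic triple $(k_1,k_2,k_3)$ extends to a resonance. By the Lagrange multiplier rule, the three points $(k_j,\beta_jk_j^{n-1})$, $j\leq3$, are collinear. Thus $\mathfrak S\,\beta_1k_1^{n-1}(k_2-k_3)=0$ identically, which is impossible for $n\geq3$.

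If $m=3$, the signs are $(+,+,+,-)$ or $(+,+,+,+)$, up to order and overall sign. In the first case the point $(1,0,0,-1)$ and its analogues give $\beta_1=\beta_2=\beta_3=-(-1)^n\beta_4$. The point $(2,2,-1,-3)$ then gives $2^{n+1}+(-1)^n=3^n$, which is false.

In the second case we use the permutations of $(1,\zeta,\zeta^2,0)$. If $3\mid n$, they force $\beta_j=0$. Otherwise they force all $\beta_j$ to be equal. On the quadric we have $\prod(1-k_jh)=1+c_3h^3+c_4h^4$ with $c_3,c_4$ arbitrary. Taking the logarithm shows that $\sum k_j^n\not\equiv0$, because $n$ is a sum of threes and fours.
\end{proof}

\subsection{The equation in a parallel frame}

The operator $\partial_x$ is invertible on the maximal ideal of $\Lambda$. Hence there is a unique trivialization of $u^*TM$ by $T_pM$, with constant term the identity, in which $D_x=\partial_x$. Write $D_t=\partial_t+\Gamma$ and $u_x=q=q^++q^-$ in this trivialization. A tensor field $\Xi$ becomes $\Xi_p+\partial_x^{-1}(D_q\Xi)$. Its coefficient of $e_j$ is $D_{v_j}\Xi/k_j$, and parallel tensors are constant.

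We have $V=K(q_x+\eta_qq)$. When $u_t=V$, the relation $\nabla_tu_x=\nabla_xu_t$ reads $q_t+\Gamma q=V_x+\eta_qV-\eta_Vq$. Expanding it, we get
\begin{gather}
q_t=Kq_{xx}+2\eta_{q^-_x}q^--2\eta_{q^+_x}q^++C(q)-\Gamma q,\qquad \Gamma_x=R(q,Kq_x+K\eta_qq),\label{eq:frame}\\
C(q)=K(D_q\eta)_qq-K\eta_q\eta_qq-\eta_{K\eta_qq}q .\nonumber
\end{gather}
For our formal map, \eqref{eq:frame} holds modulo $e_1\cdots e_m$ and determines the lower coefficients $q_I$ from $q_j=v_j$. \emph{The amplitude is the $T^\ve$-component of the coefficient of $e_1\cdots e_m$ in the nonlinear terms of} \eqref{eq:frame}.

At second order, $q_{ij}=0$ if $\ve_i\neq\ve_j$, and $q_{ij}\in T^{-\ve_i}$ otherwise. For $\ve_i=\ve_j=+$ we find
\begin{equation}\label{eq:qij}
q_{ij}=-\frac{k_i\eta_{v_i}v_j+k_j\eta_{v_j}v_i}{k_i^2+k_ik_j+k_j^2}.
\end{equation}

\section{The integrable hierarchies}\label{sec:hier}

We denote by $S_n$ the homogeneous symmetry of order $n$ with leading coefficient $J^{n-1}$, when it exists. By Lemma~\ref{lem:rigid} it is unique, so it may be constructed locally. The same lemma shows that it is automatically real, and that the $S_n$ commute with each other. If $S_n$ exists on two manifolds, it exists on their product.

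\subsection{Hermitian symmetric spaces and six-spheres}

We equip $S^6\subset\operatorname{Im}\mathbb O$ with the structure $JX=u\times X$. A \emph{round six-sphere} is this manifold with any constant multiple of its metric. For symmetric spaces the next statement is known \cite{FK,TU}. We treat both cases together by the method of Drinfeld and Sokolov \cite{DS}, since we shall need the conservative form of the flows.

\begin{prop}\label{prop:hom}
On a Hermitian symmetric space, $S_n$ exists for all $n\geq2$. On a round six-sphere, it exists if and only if $3\nmid n$.
\end{prop}

\begin{proof}
On a flat factor, take $S_n=J^{n-1}u_n$. In the other cases we use the following data:
\begin{itemize}
\item a group $G$ acting transitively on $M$, and a Lie algebra $\mathfrak L=\bigoplus_{j\in\mathbb Z/r}\mathfrak L_j$ with $\mathfrak L_0=\operatorname{Lie}(G)_\C$,
\item equivariant immersions $\phi_n:M\to\mathfrak L_n$, such that $U=\phi_1(u)$ is semisimple and $\phi_n(u)$ is central in $\mathcal K=\ker\ad U$.
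\end{itemize}
For a symmetric space without flat factor, $r=1$ and $\phi_n(u)=U$ is the element of the isotropy algebra acting as $J$.

For the sphere, $G=G_2$, $r=3$ and $\mathfrak L=\mathfrak{so}_8(\C)$. For $3\nmid n$ we put $\phi_n(X)=\ell_X-\zeta^nr_X$, where $\ell_X,r_X$ are the left and right multiplications by $X\in\operatorname{Im}\mathbb O\otimes\C$, and $\mathfrak L_n$ is the image of $\phi_n$. The associator is alternating, so
\[
[\ell_X,r_Y]=[r_X,\ell_Y],\quad [\ell_X,\ell_Y]=2\ell_{X\times Y}-2[\ell_X,r_Y],\quad [r_X,r_Y]=-2r_{X\times Y}-2[\ell_X,r_Y].
\]
Hence $[\phi_n(X),\phi_n(Y)]=2\phi_{2n}(X\times Y)$, while $[\phi_1(X),\phi_2(Y)]=[\ell_X,\ell_Y]+[\ell_X,r_Y]+[r_X,r_Y]$ is a standard derivation of $\mathbb O$. This is the triality grading. The matrix $\phi_2(u)=-U^*$ commutes with $U$. Thus $U$ is normal and $\phi_2(u)$ is a polynomial in $U$.

Write $\mathfrak L=\mathcal K\oplus\mathcal I$ with $\mathcal I=\operatorname{Im}\ad U$. We look for Laurent series in $\lambda^{-1}$, with differential polynomial coefficients, that solve
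\begin{equation}\label{eq:lax}
\partial_xP=[\lambda U,P].
\end{equation}
A solution vanishing on constant maps is zero. Indeed, its top coefficient $P'$ satisfies $P'\in\mathcal K$ and $\partial_xP'\in\mathcal I$. If $u_l$, $l\geq1$, were the highest derivative in $P'$, the coefficient of $u_{l+1}$ in $\partial_xP'$ would lie in $\mathcal K\cap\mathcal I=0$. So $P'$ depends on $u$ only, and it vanishes.

To construct solutions, let $\gamma\in\mathfrak L_0\cap\mathcal I$ be the element generating $u_x$ at $u$. The derivation $\mathcal D=\partial_x-\ad\gamma$ kills all $\phi_n(u)$, hence preserves $\mathcal K$ and $\mathcal I$. Since $\ad U$ is invertible on $\mathcal I$, we can choose recursively $Y=\sum_{j\geq1}Y_j\lambda^{-j}$, with $Y_j\in\mathcal I\cap\mathfrak L_{-j}$ of weight $j$, such that
\[
e^{\ad Y}(\partial_x-\lambda\ad U)e^{-\ad Y}=\mathcal D-\lambda\ad U+\ad h,\qquad h\in\mathcal K[[\lambda^{-1}]].
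\]
Then $P_n=e^{-\ad Y}(\lambda^n\phi_n(u))=\sum_jP_n^{(j)}\lambda^j$ is a $G$-equivariant solution of \eqref{eq:lax}, and $P_n^{(j)}\in\mathfrak L_j$ has weight $n-j$. The equation
\[
\partial_{t_n}U=\partial_xP_n^{(1)}=[U,P_n^{(0)}]
\]
defines a complex valued flow on $M$, because $P_n^{(0)}\in\mathfrak L_0$.

Let $P_{n,+}$ be the part of $P_n$ with positive powers of $\lambda$. By \eqref{eq:lax}, the operator $\partial_{t_l}-\ad P_{l,+}$ commutes with $\partial_x-\lambda\ad U$. The uniqueness above then gives $\partial_{t_l}P_n=[P_{l,+},P_n]$ and $[P_l,P_n]=0$. Taking positive parts, we obtain $\partial_{t_l}P_{n,+}-\partial_{t_n}P_{l,+}=[P_{l,+},P_{n,+}]$. The coefficient of $\lambda$ is
\begin{equation}\label{eq:flux}
\partial_{t_l}P_n^{(1)}=\partial_{t_n}P_l^{(1)},
\end{equation}
so the flows commute.

Modulo terms of degree at least two, \eqref{eq:lax} gives $P_n^{(1)}\equiv(\ad U)^{1-n}d\phi_n(u_{n-1})$ for $n\geq2$. This is exact for $n=2$, where it equals $-[U,U_x]$ for a symmetric space and $-\frac12\phi_1(u\times u_x)$ for the sphere. Thus the second flow is a multiple of \eqref{eq:flow}, and the $n$-th flow is a nondegenerate symmetry. For a symmetric space its leading coefficient is $(-J)^{n-1}$.

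For the sphere, equivariance implies that the leading coefficient acts on $T^\pm$ by scalars $\alpha_\pm$. By \eqref{eq:frame}, the amplitude of type $(++;-)$ at $(k_1,k_2)=(1,\zeta)$ is $-2\theta\neq0$. Lemma~\ref{lem:amp} gives $\alpha_-(-\zeta^2)^n=\alpha_+(1+\zeta^n)$. If $3\nmid n$, this says that $\alpha_-=(-1)^{n-1}\alpha_+$, so the flow is a multiple of $S_n$. If $3\mid n$, the same relation shows that $S_n$ does not exist.
\end{proof}

\subsection{Twistor products}

Let $\cZ_m=O(2m)/U(m)$ be the space of matrices $\sigma\in\mathfrak{so}(2m)$ with $\sigma^2=-1$. Its tangent vectors at $\sigma$ are the skew matrices $X$ anticommuting with $\sigma$. Each of its two components is a Hermitian symmetric space, with complex structure $X\mapsto\sigma X$.

\begin{defn}
Let $N$ be an open subset of a Hermitian symmetric space, flat factors being allowed, and let $m\geq0$. Let $j:N\to\cZ_m$ be a holomorphic totally geodesic map. The \emph{twistor product} $N\times_j\R^{2m}$ is the Riemannian product $N\times\R^{2m}$, with the almost complex structure $J_N\oplus j(s)$ at the point $(s,\mathbf w)$.
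\end{defn}

The holomorphicity of $j$ amounts to $\nu=0$, so twistor products are complex manifolds. They are K\"ahler only when $j$ is locally constant. Their Schr\"odinger flow is
\begin{equation}\label{eq:tw}
s_t=J_N\nabla_xs_x,\qquad \mathbf w_t=j(s)\,\mathbf w_{xx}.
\end{equation}

\begin{example}
If $N$ is a component of $\cZ_m$ and $j$ is the inclusion, we get the twistor space of $\R^{2m}$, see \cite{AHS} for $m=2$. In that case \eqref{eq:tw} is \eqref{eq:example}. Another example is a Grassmannian of subspaces $s\subset\C^m$, with $j(s)$ equal to $i$ on $s$ and to $-i$ on $s^\perp$. Dividing $\R^{2m}$ by a lattice gives compact targets.
\end{example}

\begin{prop}\label{prop:tw}
On a twistor product, $S_n$ exists for all $n\geq2$.
\end{prop}

\begin{proof}
The idea is that $\mathbf w$ is a potential for the linearized flow in the normal bundle of $\cZ_m\subset\cZ_{m+1}$. On $\cZ_{m+1}$ we have $U=\hat\sigma/2$. Rescaling the flows of Proposition~\ref{prop:hom} and using \eqref{eq:flux}, we write $S_n$ as
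\[
\partial_{t_n}\hat\sigma=\partial_x\mathcal F_n,\qquad \partial_{t_l}\mathcal F_n=\partial_{t_n}\mathcal F_l .
\]
Here $\mathcal F_2=\hat\sigma\hat\sigma_x$, and $\mathcal F_n\equiv\hat\sigma^{n-1}\partial_x^{n-1}\hat\sigma$ modulo terms of degree at least two. Fix $\sigma_0\in\cZ_1$ and a unit vector $\mathbf e\in\R^2$. Substitute
\[
\hat\sigma=\begin{pmatrix}\sigma&hY\\-hY^T&\sigma_0\end{pmatrix},\qquad h^2=0,\qquad \sigma Y+Y\sigma_0=0 .
\]
The matrix $Y$ is freely determined by the vector $Y\mathbf e\in\R^{2m}$.

By equivariance under $\operatorname{diag}(1_{2m},-1_2)$, the diagonal blocks of $\mathcal F_n$ do not depend on $Y$, and the upper right block is $h\mathcal G_n$ with $\mathcal G_n$ linear in $Y$. The flows fix $\sigma_0$, since $\cZ_1$ is discrete. So they preserve this form of $\hat\sigma$, and they induce the symmetries $S_n$ of $\cZ_m$ on $\sigma$. By Lemma~\ref{lem:rigid}, these are intertwined by $j$ with the symmetries $S_n$ of $N$.

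Now put $\sigma=j(s)$ and $Y\mathbf e=\mathbf w_x$, and define
\[
\partial_{t_n}s=S_n(s),\qquad \partial_{t_n}\mathbf w=\mathcal G_n\mathbf e .
\]
These flows induce the previous ones on $(\sigma,Y)$. They commute because $\partial_{t_l}\mathcal G_n=\partial_{t_n}\mathcal G_l$. We have $\mathcal G_2\mathbf e=\sigma\mathbf w_{xx}$, so the second flow is \eqref{eq:tw}. Finally $\mathcal G_n\mathbf e\equiv\sigma^{n-1}\partial_x^n\mathbf w$, so the $n$-th flow has leading coefficient $J^{n-1}$.
\end{proof}

\section{Classification of the integrable targets}\label{sec:main}

\subsection{Structure equations}

On any almost Hermitian manifold we define three families of endomorphisms of $T^+$ by
\begin{align}
L_{v,b}y=L^0_{v,b}y&=R(v,b)y+(D_y\eta)_vb-\eta_y\eta_bv,\label{eq:L}\\
L^1_{v,b}y&=L_{v,b}y-\eta_b(v*y)-\eta_{\eta_yv}b,\nonumber\\
L^2_{v,b}y&=L_{v,b}y+\eta_{v*y}b-\eta_b\eta_vy .\nonumber
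\end{align}
We extend them to $T^-$ by $L^l_{v,b}\bar y=-\overline{L^l_{\bar b,\bar v}y}$, so that $iL^l_{v,\bar v}$ is real. The $T^+$-component of the first Bianchi identity for $(v,b,y)$, and its conjugate, say that
\begin{equation}\label{eq:F}
F^+(v,y;b)=L_{v,b}y+(\eta_vy)*b,\qquad F^-(b,d;v)=L_{v,b}d-(\eta_bd)*v
\end{equation}
are symmetric in their first two arguments.

\begin{prop}\label{prop:structure}
Suppose that there is a nondegenerate symmetry of order $n\geq3$, $n\neq5$. Then $R(y,z)=0$, the tensors $\nu$ and $L$ are $D$-parallel, and
\begin{gather}
(D_y\eta)_bv=\eta_{\eta_bv}y+y*\eta_vb,\label{eq:Deta}\\
(D_yR)(v,b)=R(y,\eta_bv),\label{eq:DR}\\
\theta(L^l_{v,b}y,z)+\zeta^l\,\theta(y,L^l_{v,b}z)=\zeta^{2l}L^l_{v,b}\,\theta(y,z),\qquad l=0,1,2.\label{eq:boot}
\end{gather}
\end{prop}

We prove this in Section~\ref{sec:structure}.

\subsection{Main theorem}

\begin{thm}[Main theorem]\label{thm:main}
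For an almost Hermitian manifold $M$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every point has a neighbourhood on which the Schr\"odinger flow has a nondegenerate symmetry of some order $n\geq3$, $n\neq5$.
\item[(ii)] The commuting symmetries $S_n$ exist for all $n\geq2$ not divisible by $3$.
\item[(iii)] $M$ is locally isomorphic to the product of a twistor product and finitely many, possibly zero, round six-spheres.
\end{enumerate}
\end{thm}

Propositions~\ref{prop:hom} and~\ref{prop:tw} show that (iii) implies (ii), and (ii) obviously implies (i). The remaining implication is proved in Section~\ref{sec:proof}.

\begin{rem}
The restriction $n\neq5$ enters only through Proposition~\ref{prop:vanish}, because $\sum_{j=1}^4k_j^5$ vanishes when $\sum k_j=\sum k_j^2=0$. We do not know whether a symmetry of order $5$ alone is sufficient.
\end{rem}

\section{Applications of the main theorem}\label{sec:app}

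We call $M$ \emph{integrable} if it satisfies the conditions of Theorem~\ref{thm:main}.

\begin{cor}
The metric of an integrable target is locally symmetric. A Hermitian manifold is integrable if and only if it is locally a twistor product. In real dimension at most six, a connected integrable target which is not K\"ahler is locally a round six-sphere or the twistor space $S^2\times\R^4$, with $S^2$ of any radius.
\end{cor}

\begin{proof}
The first two statements follow directly from (iii). For the last one, a nonconstant $j$ requires $m\geq2$. Then $m=2$, $N$ is a surface, and $j$ is a local homothety to $S^2$.
\end{proof}

\begin{cor}
Let $M$ be almost K\"ahler, that is, assume that $g(J\cdot,\cdot)$ is closed. Suppose that for some $l\geq1$ the flow has a conserved density $|\nabla_x^lu_x|^2+\rho$, where $\rho$ is a differential polynomial whose terms of weight $2l+2$ have degree at least three. Then $M$ is K\"ahler and locally symmetric.
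\end{cor}

\begin{proof}
The flow is Hamiltonian, and the part of weight $2l+2$ of the density is conserved on its own. Its Hamiltonian vector field is a symmetry of order $2l+2$ whose leading coefficient is a nonzero multiple of $J$. So (iii) holds. A six-sphere is not almost K\"ahler, and a complex almost K\"ahler manifold is K\"ahler.
\end{proof}

\section{Proof of Proposition~\ref{prop:structure}}\label{sec:structure}

All the amplitudes below vanish by Proposition~\ref{prop:vanish}. We compute them from \eqref{eq:frame}. In sums over $l$ we write $\{i,j,l\}=\{1,2,3\}$. Each identity that we obtain also yields its complex conjugate.

\subsection{Four waves}

In the three cases below, the coefficients $q_{ij}$ do not contribute, and the contribution of $C$ does not depend on the $k_j$.

\paragraph{Type $(+++;+)$.} The amplitude is the contribution of $C$ minus
\[
\sum_l\frac{k_j-k_i}{k_i+k_j}R(v_i,v_j)v_l .
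\]
The quadric is $k_3(k_1+k_2)=-k_1k_2$. As we approach $(0,0,1)$ on it, only the fraction with $l=3$ is unbounded. Hence $R(v_1,v_2)$ vanishes on $T^+$, and by skewness on $T^-$. The contribution of $C$ then vanishes too.

\paragraph{Types $(+++;-)$ and $(++-;-)$.} Both quadrics contain $(1,\zeta,0)$. Near this point, the only term which can be unbounded is
\[
-\frac2{k_3}\big(k_1(D_{v_3}\eta)_{v_1}v_2+k_2(D_{v_3}\eta)_{v_2}v_1\big).
\]
Thus $D_{v_3}\theta=0$ for $v_3$ of either type, that is $D\nu=0$. Only the contributions of $C$ remain, so they vanish.

\medskip

We have shown that the $T^+$-component of $C(y+b)$ is quadratic in $y$ and linear in $b$, and that the opposite holds for the $T^-$-component. Now the part of $C(y+b)$ quadratic in $y$ and linear in $b$ has the components
\[
(D_y\eta)_yb-\eta_y\eta_by+(\eta_yy)*b\ \in T^+,\qquad -(D_y\eta)_by+\eta_{\eta_by}y+y*\eta_yb\ \in T^- .
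\]
The vanishing of the second one is the part of \eqref{eq:Deta} symmetric in $v,y$. The skew part of \eqref{eq:Deta} is the $T^-$-component of the first Bianchi identity for $(v,b,y)$.

Since $R$ has type $(1,1)$, we have $R(q,Kq_x)=-\partial_x\big(R(q^+,q^-)\big)+(D_qR)(q^+,q^-)$. Equation \eqref{eq:frame} becomes
\begin{equation}\label{eq:frame2}
q_t=Kq_{xx}+2\eta_{q^-_x}q^--2\eta_{q^+_x}q^++F^+(q^+,q^+;q^-)+F^-(q^-,q^-;q^+)-(\partial_x^{-1}\Theta)\,q,
\end{equation}
where $\Theta=(D_qR)(q^+,q^-)+R(q,K\eta_qq)$. The quadratic terms now have constant coefficients.

\subsection{Five waves: parallelism}

\paragraph{Type $(+++-;+)$.} By \eqref{eq:frame2} we have $q_{l4}=q_{123}=0$, and the amplitude is
\[
\sum_{l=1}^3\Big(\frac2{k_l}(D_{v_l}F^+)(v_i,v_j;v_4)-\frac1{k-k_l}\Theta_{ij4}\,v_l\Big).
\]
Here $\Theta_{ij4}$, the coefficient of $e_ie_je_4$ in $\Theta$, does not depend on the $k$'s. On the quadric we have $k_l(k-k_l)=-k_{i4}k_{j4}$. Multiply the amplitude by $k_{34}$ and approach a general point of the plane $k_1=k_{34}=0$, which lies in the quadric. We get
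\[
\frac{2k_2}{k_3-k_2}(D_{v_1}F^+)(v_2,v_3;v_4)-\frac{k_2}{k_3}\Theta_{134}\,v_2=0 .
\]
Since $k_2/k_3$ is arbitrary, both terms vanish. Thus $D_yF^+=0$ and $(D_yR)(y,b)=R(y,\eta_by)$. The latter is the symmetric part of \eqref{eq:DR}. The skew part is the second Bianchi identity for $(y,v,b)$.

\paragraph{Type $(++--;+)$.} We have $q^-_{34}=q^-_{123}=q^-_{124}=0$, and the mixed components of $\Theta$ vanish by the previous case. The amplitude is
\[
\frac2{k_3}(D_{v_3}F^+)(v_1,v_2;v_4)+\frac2{k_4}(D_{v_4}F^+)(v_1,v_2;v_3).
\]
Hence $D_bF^+=0$. So $F^+$ is parallel, and by \eqref{eq:F} so is $L$.

\subsection{Five waves: the bootstrap identities}

We finally consider the type $(+++-;-)$, with $(v_1,v_2,v_3,v_4)=(y,z,v,b)$. The quadric is
\[
k_1^2+k_1k_2+k_2^2=-k_{34}k_{123}.
\]
Since $\omega_{ij4}-k_{ij4}^2=-2k_{i4}k_{j4}$, equation \eqref{eq:frame2} gives
\[
q_{ij4}=-\frac{F^+(v_i,v_j;b)+k_{ij}\eta_{q_{ij}}b+k_4\eta_bq_{ij}}{k_{i4}k_{j4}},
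\]
with $q_{ij}$ as in \eqref{eq:qij}. The amplitude is
\[
2\sum_{l=1}^3\Big(F^-(b,q_{ij};v_l)-k_l\eta_{v_l}q_{ij4}-k_{ij4}\eta_{q_{ij4}}v_l\Big)-\frac{\Theta_{123}\,b}{k_{123}}.
\]
We multiply it by $k_{34}$ and let $(k_1,k_2,k_3,k_4)$ tend to $(1,\zeta,\kappa,-\kappa)$, with $\kappa$ general. The singular coefficients are $q_{134}$, $q_{234}$, $q_{12}$ and $q_{124}$. To write the limit, define for $\mu^3=1$
\begin{align*}
(\kappa-\mu)\rho(\mu)y&=F^+(v,y;b)-(\kappa+\mu)\eta_Xb+\kappa\eta_bX,& X&=\frac{\kappa\eta_vy+\mu\eta_yv}{\kappa^2+\kappa\mu+\mu^2},\\
(\kappa-\mu)\rho(\mu)d&=F^-(b,d;v)+(\kappa+\mu)\eta_Yv-\kappa\eta_vY,& Y&=\frac{\kappa\eta_bd+\mu\eta_db}{\kappa^2+\kappa\mu+\mu^2}.
\end{align*}
Then $k_{34}q_{134}\to\rho(1)y$ and $k_{34}q_{234}\to\rho(\zeta)z$. With $\mu=\zeta^2$ and $d=\theta(y,z)$, we also have $k_{34}q_{12}\to d/(\kappa-\mu)$, $k_{34}q_{124}\to Y/(\kappa-\mu)$ and $k_{124}\to-\kappa-\mu$. The vanishing of the amplitude therefore gives
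\[
\theta(\rho(1)y,z)+\theta(y,\rho(\zeta)z)=\rho(\zeta^2)\,\theta(y,z).
\]
Substituting \eqref{eq:F} in the definition of $\rho$, we find on both $T^+$ and $T^-$ that
\[
(\kappa^3-1)\rho(\mu)=\kappa^2L^0_{v,b}+\kappa\mu L^1_{v,b}+\mu^2L^2_{v,b}.
\]
The coefficients of $\kappa^2$, $\kappa$ and $1$ are the three identities \eqref{eq:boot}. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Strategy of the proof}

We assume (i) and work on a small ball, where Proposition~\ref{prop:structure} holds. For a three-dimensional $E\subset T^+$, a unitary basis and its conjugate identify $E$ and $\bar E$ with $\C^3$. We use $\times$ for the cross product in these coordinates. Condition (iii) results from the following items.
\begin{enumerate}
\item At each point there is an orthogonal decomposition $T^+=E_0\oplus E_1\oplus\dots\oplus E_r$ such that $\nu$ is the direct sum of its restrictions and vanishes on $E_0$. For $j\geq1$ we have $\dim E_j=3$, and in a suitable unitary basis
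\begin{equation}\label{eq:block}
\eta_vy=\lambda_j\,v\times y,\qquad \operatorname{pr}_{E_j}L_{v,b}y=\lambda_j^2\big(3\ip ybv-\ip vby\big),\qquad\lambda_j>0,
\end{equation}
for $v,y,\bar b\in E_j$.
\item Locally $M$ is the product of $r$ round six-spheres and a Hermitian manifold.
\item The Hermitian factor is locally a twistor product.
\end{enumerate}
We shall use several times that $BB^*B=0$ implies $B=0$, for a linear map $B$ between Hermitian spaces.

\subsection{Proof of item 1}

We work at a fixed point. Identity \eqref{eq:boot} for $l=0$ says that every $L_{v,b}$ is a derivation of $\nu$. These derivations need not preserve $g$. We first pass to a quotient on which they preserve another metric.

\paragraph{An invariant metric.} Put $\nu_yz=\overline{\eta_yz}$ and $\cN_1=\{y:\nu_y=0\}$. Let $\cN$ be the largest complex subspace of $\cN_1$ stable under all $\nu_y$. By skewness, $E=\cN^\perp$ is also stable under all $\nu_y$. Thus $E\cong T^+/\cN$, compatibly with $\nu$.

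Let $H\subset GL(T^+)$ be the real algebraic group of automorphisms of $\nu$. It preserves $\cN_1$, $\cN$ and the Hermitian form $y\mapsto-\tr\nu_y^2$, which is positive definite on $T^+/\cN_1$. Its image in $GL(T^+/\cN_1)$ is closed, hence compact. If $\gamma\in H$ acts trivially on $T^+/\cN_1$, then $\gamma$ commutes with all $\nu_y$, and so $(\gamma-1)T^+\subset\cN$. Therefore $H$ acts on $T^+/\cN$ through a compact group.

By averaging, we obtain a Hermitian metric $g'$ on $E$ for which the $\eta_y$ are still skew, and the operators induced by the $L_{v,b}$ are skew as well. In the next two paragraphs all vectors lie in $E$ or $\bar E$, all operators are projected to $E\oplus\bar E$, and the metric is $g'$. The identities \eqref{eq:boot} and the symmetry of \eqref{eq:F} remain valid.

\paragraph{Reduction to blocks.} Antisymmetrize $\ip{L_{v,b}y}{d}=-\ip{y}{L_{v,b}d}$ in $(v,y)$ and in $(b,d)$. By the symmetry of \eqref{eq:F}, the result is
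\[
2\ip{\eta_{v*y}b}{d}+\ip{v*y}{b*d}=2\ip{\eta_{b*d}v}{y}+\ip{v*y}{b*d}.
\]
It follows that $L^2_{v,b}$ is skew. Hence $P=L^2_{v,\bar v}$ is Hermitian on $E$.

Let $y,z,w$ be eigenvectors of $P$, with eigenvalues $\mu_1,\mu_2,\mu_3$. Identity \eqref{eq:boot} for $l=2$ gives
\[
(\mu_1+\zeta^2\mu_2+\zeta\mu_3)\ip{\theta(y,z)}{w}=0 .
\]
The $\mu_i$ are real, so the first factor vanishes only when they are all equal. Writing $\nu(y,z,w)=\ip{\eta_yz}{w}$, we deduce
\begin{equation}\label{eq:centroid}
\nu(Py,z,w)=\nu(y,Pz,w)=\nu(y,z,Pw).
\end{equation}

Call a vector \emph{null} if it annihilates $\nu|_E$ in every slot. Decompose $E$ orthogonally into the null space and blocks $E_1,\dots,E_r$, such that $\nu|_E$ is the direct sum of its restrictions and no block decomposes further. By \eqref{eq:centroid}, the $E_j$-component of $Py$ is null for $y\perp E_j$. So $P$ preserves each block. Its eigenspaces would decompose the block, so $P$ is scalar there.

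By polarization, $L^2_{v,b}$ acts on $E_j$ by a scalar $m(v,b)$. From now on $v,y,\bar b\in E_j$. Since $L^2_{v,b}y=F^+(v,y;b)-\eta_{\eta_yv}b$, we get
\[
\eta_{v*y}b=m(v,b)y-m(y,b)v .
\]
Pairing with $b$ shows that $m(\cdot,b)$ is proportional to $\ip{\cdot}{b}$ for each $b$. Hence $m=c\ip{\cdot}{\cdot}$ for a real constant $c$, and
\begin{equation}\label{eq:c}
\eta_{v*y}b=c\big(\ip vby-\ip ybv\big),\qquad L_{v,b}y=c\ip ybv+\eta_b\eta_vy .
\end{equation}

\paragraph{The shape of a block.} We have $\ip{L_{v,\bar v}y}{\bar y}=c|\ip{y}{\bar v}|^2-|\eta_vy|^2$. If $c\leq0$, then $L_{v,\bar v}$ is a nonpositive Hermitian derivation of $\nu|_{E_j}$. Its eigenvalues add up to zero on each nonzero component of $\nu$, and $E_j$ has no nonzero null vector. So all the eigenvalues vanish, and $\eta_vy=0$ for all $v,y$, a contradiction. Hence $c>0$.

By \eqref{eq:c}, the map $*:\Lambda^2E_j\to\bar E_j$ is injective. Thus $\dim E_j$ is $2$ or $3$. In dimension two there is a unitary basis $v,y$ with $\nu_v=0$ on $E_j$ and $\eta_yv=\beta\bar y$. Then $\eta_{v*y}\bar v=-|\beta|^2y$, which contradicts $c>0$.

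In dimension three we write $\eta_vy=Bv\times y$ for a matrix $B$. Then $v*y=(\tr B-B^T)(v\times y)$, and \eqref{eq:c} becomes $\bar B(\tr B-B^T)=c$, that is
\[
\overline{\tr B}\;B=c+BB^*.
\]
So $B$ is a complex multiple of a positive definite matrix. Multiplying the basis by a phase, we make $B$ positive definite. Its eigenvalues satisfy $\beta_1(\beta_2+\beta_3)=c$ and the cyclic permutations of this relation, so they are equal. Thus $B=\lambda_j$ and $c=2\lambda_j^2$, and \eqref{eq:c} gives \eqref{eq:block} for the metric $g'$. In particular $\eta_yy=0$ for all $y\in E$.

\paragraph{Return to $T^+$.} Take $v\in\cN$, $y\in E$ and $b=\bar y$. By the symmetry of $F^+$, the vectors
\[
L^1_{v,b}y=L_{y,b}v,\qquad L^0_{v,b}y=L_{y,b}v-\eta_b\eta_yv
\]
both lie in $\cN$. Since $\theta(y,y)=0$, identity \eqref{eq:boot} with $z=y$ gives $(\zeta+\zeta^l)\,\eta_yL^l_{v,b}y=0$ for $l=0,1$. Therefore $\eta_y\eta_{\bar y}\eta_yv=0$, and $\eta_yv=0$. So $\cN$ annihilates $\nu$ in every slot. A null vector of $E$ would then belong to $\cN$, so $E=E_1\oplus\dots\oplus E_r$. We put $E_0=\cN$.

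It remains to compare $g'$ and $g$. The vectors $\eta_vy$ with $v,y\in E_j$ span $\bar E_j$, and $\eta_v$ kills the other blocks. As $\eta_v$ is skew for $g$, the blocks are $g$-orthogonal. On a block, the relation $g(v\times y,y)=0$ says that every $y$ is an eigenvector of $g$ relative to $g'$. So the two metrics are proportional there, and \eqref{eq:block} holds for $g$ after rescaling $\lambda_j$. \qed

\subsection{Proof of item 2}

The form $\nu=\sum_j\lambda_j\det_{E_j}$ is now alternating. Suppose that an endomorphism $B$ of $T^+$ annihilates it, in the sense that $\mathfrak S\,\nu(Bv,y,z)=0$. Taking $y,z\in E_j$, we see that $B$ preserves $E_j^\perp$ and has trace zero on the quotient. If $B^*$ also annihilates $\nu$, then $B$ preserves all the $E_j$. This applies to the holonomy algebra of $D$, so the $E_j$ extend to $D$-parallel subbundles.

Since $R(y,z)=0$ and $D\nu=0$, the first Bianchi identity for three vectors of $T^+$ gives
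\[
\mathfrak S\,\eta_{y*z}v=0,\qquad\mathfrak S\,\eta_v(y*z)=0 .
\]
Pairing with $w$ and $\bar w$ respectively, we find that $\{w,\cdot\}$ and its adjoint annihilate $\nu$. Thus every $E_j$, $j\geq0$, is an ideal for the bracket. It follows that the whole tensor $\eta$ is the direct sum of its restrictions to the $E_j\oplus\bar E_j$. These subbundles are then $\nabla$-parallel. By the local de Rham theorem, $M$ splits as a product of almost Hermitian manifolds. The factor tangent to $E_0$ has $\nu=0$, so it is Hermitian.

Consider the factor tangent to $E_j$, $j\geq1$. On it we can write
\[
\eta_bv=\Sigma b\times v,\qquad\eta_vb=\bar\Sigma v\times b .
\]
The matrix $\Sigma$ is symmetric, because the maps $\{w,\cdot\}$ have trace zero. We use the identity $\Sigma(\Sigma b\times v)=b\times\adj(\Sigma)v$, where $\adj$ is the adjugate matrix. Equation \eqref{eq:Deta} becomes
\[
(D_y\Sigma)b\times v=(b\times\Xi v)\times y,\qquad \Xi=\adj\Sigma+2\lambda_j\bar\Sigma .
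\]
Pairing with $v$ gives $\ip{b\times\Xi v}{y\times v}=0$ for all $b,y$. So $\Xi=0$ everywhere. Then $D_y\Sigma=0$, and differentiating $\Xi=0$ gives $D_y\bar\Sigma=0$. Hence $\Sigma$ is parallel.

Now \eqref{eq:L} reads $L_{v,b}y=R(v,b)y-\bar\Sigma y\times\eta_bv$. As operators on $y$, both terms on the right annihilate the quadratic form $\ip{\bar\Sigma y}{y}$. By \eqref{eq:block} the $L_{v,b}$ span $\mathfrak{sl}_3$, which has no invariant quadratic form. Thus $\Sigma=0$ and $R(v,b)=L_{v,b}$.

The torsion and the curvature of $D$ on this factor are therefore parallel and given by \eqref{eq:block}. A round six-sphere satisfies (i) by Proposition~\ref{prop:hom} and has $\nu\neq0$, so the same formulas hold for it. We choose its radius to match $\lambda_j$. A linear isomorphism of tangent spaces which matches parallel torsion and curvature tensors extends to a local affine isomorphism \cite[Theorem VI.7.4]{KN}. We apply this to a unitary isomorphism. The extension preserves $g$ and $J$, since they are parallel. \qed

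\subsection{Proof of item 3}

We now assume $\nu=0$. Thus $\eta_y$ vanishes on $T^+$, $\eta_b$ vanishes on $T^-$, and $F^+(v,y;b)=L_{v,b}y$. We put
\[
Q_yb=L_{y,b}y,\qquad Q_by=-L_{y,b}b,\qquad\text{so that}\quad\overline{Q_yb}=Q_{\bar y}\bar b .
\]

\begin{lem}\label{lem:ids}
The maps $Q$ define a Jordan pair structure on $(T^+,T^-)$. All brackets $\{\cdot,\cdot\}$ of four vectors vanish. Moreover
\begin{gather}
\ip{Q_yb}{b}=\ip{y}{Q_by},\label{eq:real}\\
\eta_b\big(Q_yb+2\eta_y\eta_by+2\{y,\eta_yb\}\big)=0 .\label{eq:key}
\end{gather}
\end{lem}

\begin{proof}
Let $\mathsf E_X$ be the standard horizontal vector fields of $D$ on a holonomy bundle, where $L$ has constant components. They satisfy $[\mathsf E_X,\mathsf E_Y]=-\mathsf E_{\Tor(X,Y)}-R(X,Y)^\sharp$ and $[B^\sharp,\mathsf E_X]=\mathsf E_{BX}$, where $\sharp$ denotes fundamental vector fields. From \eqref{eq:L}, \eqref{eq:Deta}, \eqref{eq:DR} and their conjugates we get
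\[
[\mathsf E_X,[\mathsf E_v,\mathsf E_b]]=\mathsf E_{L_{v,b}X}.
\]
By the Jacobi identity, each $L_{v,b}$ is a derivation of the tensor $L$. Together with the symmetry of \eqref{eq:F}, this characterizes Jordan pairs in characteristic zero \cite[\S2]{Loos}.

Pairing \eqref{eq:Deta} with $v$ gives $\{v,\{y,v\}\}=0$. So $\{v,\{y,z\}\}$ is alternating, and $\{\{v,y\},z\}=-\{v,\{y,z\}\}$. Applying this rule around the pentagon of bracketings of four vectors shows that each of them equals its opposite.

Pairing \eqref{eq:L} with $b$, and conjugating, we obtain
\begin{equation}\label{eq:Rsym}
\ip{R(v,b)y}{b}=\ip{L_{v,b}y}{b}-\ip{\eta_bv}{\eta_yb},\qquad
\ip{R(y,d)y}{b}=-\ip{L_{y,d}b}{y}-\ip{\eta_yd}{\eta_by}.
\end{equation}
Setting $v=y$ and $d=b$ gives \eqref{eq:real}. Next apply $D_y$ to the first identity and put $d=\eta_bv$. By \eqref{eq:Deta}, \eqref{eq:DR} and $DL=0$,
\[
\ip{R(y,d)y}{b}=-\ip{\eta_dy}{\eta_yb}+\ip{(D_y\eta)_yd}{b}.
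\]
Expressing the last term by \eqref{eq:L}, we get
\[
2\ip{R(y,d)y}{b}=\ip{Q_yd}{b}-2\ip{\eta_dy}{\eta_yb}.
\]
On the other hand, the second identity of \eqref{eq:Rsym} and the polarization of \eqref{eq:real} give
\[
2\ip{R(y,d)y}{b}=\ip{Q_yd}{b}+\ip{Q_yb}{d}-2\ip{\eta_yd}{\eta_by}.
\]
Subtracting, we see that $Q_yb+2\eta_y\eta_by+2\{y,\eta_yb\}$ pairs to zero with $d=\eta_bv$ for every $v$. This is \eqref{eq:key}.
\end{proof}

Let $\mathfrak g=T^-\oplus\mathfrak g_0\oplus T^+$ be the Tits--Kantor--Koecher Lie algebra of the Jordan pair. Here $\mathfrak g_0$ is spanned by $K$ and the operators $[b,v]=L_{v,b}$. Complex conjugation is an antilinear automorphism of $\mathfrak g$. Let $\mathfrak r$ be the solvable radical of $\mathfrak g$ and put
\[
\cR=\mathfrak r\cap T^+ .
\]
Since $L$ is parallel, $\cR$ is a $D$-parallel subbundle. We will show that it is tangent to the flat factor of the twistor product.

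\begin{lem}\label{lem:rad}
We have $L_{v,b}y=0$ whenever $v\in\cR$ and $b\in\bar\cR$. If $w\in T^+$ satisfies $\ip{Q_y\bar w}{\bar w}=0$ for all $y$, then $w\in\cR$.
\end{lem}

\begin{proof}
The ideal $\mathfrak n=\bar\cR\oplus([\cR,T^-]+[T^+,\bar\cR])\oplus\cR$ is contained in $[\mathfrak g,\mathfrak r]$, hence nilpotent. Let $\cR=\cR^1\supset\cR^2\supset\cdots$ be the intersections of its lower central series with $T^+$. The space $\cR^2$ is spanned by the $L_{v,b}y$ such that $v\in\cR$, and $y\in\cR$ or $b\in\bar\cR$.

Suppose that $\cR^2\neq0$, and choose a nonzero $\bar d$ in the last nonzero term of the series. The polarization of \eqref{eq:real} is
\[
\ip{L_{v,b}y}{d}=-\ip{L_{v,d}y}{b}-\ip{L_{v,b}d}{y}-\ip{L_{y,b}d}{v}.
\]
For $v,y,b$ as above, each triple product on the right involves $d$ and another element of $\mathfrak n$, so it vanishes. Hence $\bar d\perp\cR^2$, which is absurd. This proves the first claim.

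For the second one, \eqref{eq:real} shows that $Q_{\bar w}$ is skew. So is $Q_w$, and $Q_w^*=-Q_{\bar w}$. We use the Jordan identities $L_{v,b}Q_vb=Q_vQ_bv$ and $Q_{Q_vb}=Q_vQ_bQ_v$ \cite[JP1, JP3]{Loos}. The first of them and the polarized hypothesis give
\[
0=\ip{L_{w,\bar w}Q_w\bar w}{\bar w}=\ip{Q_wQ_{\bar w}w}{\bar w}=-|Q_w\bar w|^2 .
\]
The second then gives $Q_wQ_w^*Q_w=0$, so $Q_w=0$. This means $(\ad w)^2=0$ on $\mathfrak g$. By the Jacobson--Morozov theorem, the image of $w$ in the semisimple algebra $\mathfrak g/\mathfrak r$ is zero.
\end{proof}

Let $\fz=\bigcap_b\ker(\eta_b|_{T^+})$ be the centre of the bracket, and put
\[
W=\big(\fz+\{T^+,T^+\}\big)^\perp .
\]
For $w\in W$ we have $\eta_w=\eta_{\bar w}=0$. Polarizing \eqref{eq:key} in $b$, we find
\begin{equation}\label{eq:central}
Q_yd+2\{y,\eta_yd\}\in\fz\qquad\text{whenever }\eta_d=0 .
\end{equation}

\begin{lem}\label{lem:split}
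We have $\{T^+,T^+\}\subset\fz$ and $W=\fz^\perp\subset\cR$. Moreover $\eta_v=0$ for all $v\in\cR$.
\end{lem}

\begin{proof}
Let $w\in W$ and take $d=\bar w$ in \eqref{eq:central}. Pairing with $\bar w$ gives $\ip{Q_y\bar w}{\bar w}=0$. By Lemma~\ref{lem:rad}, $w\in\cR$ and $L_{w,\bar w}y=0$ for all $y$.

Now linearize \eqref{eq:central} at $y=w$. We obtain $\{w,\eta_y\bar w\}\in\fz$ for all $y$. With $B=\{w,\cdot\}$, this says that the image of $BB^*$ lies in $\fz$, hence so does the image of $B$. We have $T^+=W+\fz+\{T^+,T^+\}$, and brackets of four vectors vanish. So all brackets lie in $\fz$, and $W=\fz^\perp$.

It follows that $\cR=W\oplus(\cR\cap\fz)$, and it remains to consider $z\in\cR\cap\fz$. Take $b=\bar z$ in \eqref{eq:key} and linearize at $y=z$. We have $L_{z,\bar z}y=0$ and $\eta_{\bar z}\fz=0$, so the result is $\eta_{\bar z}\eta_z\eta_{\bar z}=0$. Hence $\eta_z=0$.
\end{proof}

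\paragraph{The product structure.} By Lemma~\ref{lem:split}, every $\eta_X$ kills $\cR^\perp$ and its conjugate, and hence preserves $\cR\oplus\bar\cR$. These two $D$-parallel distributions are therefore $\nabla$-parallel. Locally $M=N\times M'$ as a Riemannian manifold, with $N$ tangent to $\cR^\perp$ and $M'$ tangent to $\cR$.

The same lemma shows that $(\nabla_XJ)Y=0$ if $X$ is tangent to $M'$ or $Y$ is tangent to $N$. So $J=J_N\oplus j(s)$, where $(N,J_N)$ is K\"ahler and $j(s)$ is a parallel orthogonal complex structure on $M'$ for each $s\in N$.

If $v,y,\bar b$ all lie in $\cR$, or all lie in $\cR^\perp$, then \eqref{eq:L} reduces to $R(v,b)y=L_{v,b}y$. This is the Riemannian curvature of the corresponding factor. Hence $N$ is locally symmetric, because $DL=0$, and $M'$ is flat, by Lemma~\ref{lem:rad}. We identify $M'$ with an open subset of $\R^{2m}$. Then $j$ is a map $N\to\cZ_m$, and it is holomorphic because $\nu=0$.

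\paragraph{The map $j$ is totally geodesic.} We have $dj(Y)=-2J\eta_Y$. On skew matrices anticommuting with $j$, the connection $D$ is the orthogonal projection of the flat one, so it is the pull-back of the Levi-Civita connection of $\cZ_m$. The second fundamental form of $j$ is therefore $-2J(D_X\eta)_Y$, for $X,Y$ tangent to $N$. Its mixed part vanishes by \eqref{eq:Deta}, since $\eta_bv\in\bar\cR$. By symmetry and reality, it remains to show that the skew form
\[
(d,d')\longmapsto\ip{(D_y\eta)_yd}{d'},\qquad d,d'\in\bar\cR,
\]
vanishes for $y\in\cR^\perp$.

As $R(y,d)y\in\cR^\perp$ and $\eta_d=0$, formula \eqref{eq:L} shows that this form equals $\ip{Q_yd}{d'}$. By \eqref{eq:central} and Lemma~\ref{lem:split}, $Q_yd\in\fz$. So the form vanishes if one of its arguments lies in $\bar W$.

Finally, restrict to the dense open set where $\dim\fz$ is locally constant, and let $d,d'$ be local sections of $\bar\fz$. Both are killed by every $\eta_X$. Differentiating $\ip{\eta_yd}{d'}=0$ then gives $\ip{(D_y\eta)_yd}{d'}=0$. Since $\cR=W\oplus(\cR\cap\fz)$, the second fundamental form of $j$ vanishes on a dense set, hence everywhere.

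Thus $M$ is locally the twistor product $N\times_j\R^{2m}$. This proves item 3 and Theorem~\ref{thm:main}. \qed

\end{document}
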